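\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_{p}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\OO}{{\mathfrak O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\BdR}{B_{\mathrm{dR}}^{+}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
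\renewcommand{\bar}{\overline}

\title{Hopf-Galois module structure of wildly ramified towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the valuation rings in a totally ramified $p$-adic Lie tower of Hopf-Galois extensions of a $p$-adic field, of dimension at least two. For odd $p$ we prove that they are free over their associated orders if and only if, after a tame base change, the tower is obtained by repeatedly dividing a uniformizer by $p$ in a one-dimensional formal group. Nothing is assumed about normality, commutativity or ramification numbers. For every $p$ we prove that the fractional ideals in such a tower are projective up to a bounded power of $p$ if and only if the Hopf algebras are commutative and a Galois representation attached to the tower is de Rham with Hodge-Tate weights $1,0,\ldots,0$. We deduce corresponding restrictions on finite extensions of large degree.
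\end{abstract}

\maketitle

\section{Introduction} \label{section_introduction}

Let $M/K$ be a finite extension of $p$-adic fields and $H$ a Hopf algebra giving a Hopf-Galois structure on it. A fractional ideal $\B$ of $M$ is a module over its associated order
\[ \A_{H}(\B) = \{ \xi \in H \mid \xi \B \subseteq \B \}, \]
and the central problem of local Hopf-Galois module theory is to decide when this module is free, above all when $\B$ is the valuation ring $\OO_{M}$. The books \cite{ChTwe} and \cite{Book} give accounts of the subject. For a tame Galois extension, freeness holds in the classical structure by Noether's Theorem, and in every commutative Hopf-Galois structure by a theorem of Truman \cite[Theorem 4.6]{Truman}.

For wild extensions freeness often fails. In large degree, the main source of positive results is the Kummer theory of formal groups, due to Childs and Moss \cite{ChildsMoss}. Let $\F$ be a one-dimensional formal group of finite height $h$ over $\OO_{K}$, and $\pi$ a uniformizer of $K$. A root of $[p^{n}]_{\F}(Z)=\pi$ generates a totally ramified extension of $K$, usually non-normal. This extension has a Hopf-Galois structure of type $(\Z/p^{n}\Z)^{h}$, and its valuation ring is free over a Hopf order. The same mechanism underlies Byott's Lubin-Tate extensions \cite{By97}, whose valuation rings are free in a nonclassical structure but not in the classical one.

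It is natural to ask whether formal groups are the only cause of such freeness. For abelian extensions with their classical structure, Bondarko \cite{Bo00}, \cite{Bo07} proved converse theorems of this kind under additional hypotheses (for example, that the different is generated by an element of $K$), and showed that some such hypothesis is needed. For nonclassical structures, criteria for freeness are available in small degree (see \cite{GM1}, \cite{GM2} for degree $p$) and for extensions that are already known to possess a scaffold \cite{BCE}.

In this paper we answer the question for towers. We consider totally ramified extensions $K \subset L_{1} \subset L_{2} \subset \cdots$ carrying compatible Hopf-Galois structures, whose underlying groups are the quotients of a torsion-free compact $p$-adic Lie group $N$ by the subgroups generated by $p^{n}$-th powers. We assume that $\dim N \geq 2$. Our main result (Theorem \ref{thm_free}) is that, for odd $p$, \emph{the rings $\OO_{L_{n}}$ are free over their associated orders for infinitely many $n$ if and only if, over some tame extension of $K$, the tower is given by the construction of Childs and Moss}. They are then free for all $n$. Thus freeness throughout a tower is equivalent to freeness over Hopf orders after a tame base change. Since freeness over a Hopf order is tameness in the sense of Childs and Hurley \cite{ChildsHurley}, this may be read as a version of Noether's Theorem for wild towers. The sufficiency of the condition follows quickly from \cite{ChildsMoss}; the new content is its necessity.

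We find the formal group by means of $p$-adic Hodge theory. Theorem \ref{thm_projective}, which holds for all $p$, says that the fractional ideals of the $L_{n}$ are projective up to a bounded power of $p$ if and only if $N$ is abelian and a certain Galois representation is de Rham with Hodge-Tate weights $1,0,\ldots,0$. In particular the commutativity of the Hopf algebras, which is a hypothesis in the tame theory of \cite{Truman}, is a conclusion here. Both theorems are false when $\dim N=1$.

Section \ref{section_towers} extracts from projectivity a bounded ``convolution product'' on the fields $L_{n}$. We use this product in section \ref{section_Sen} to prove that $N$ is abelian, and in section \ref{section_periods} to construct de Rham periods. The two theorems are proved in sections \ref{section_Kummer} and \ref{section_free}, and section \ref{section_finite} applies the first of them to finite extensions.

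\section{Hopf-Galois towers and projective ideals} \label{section_towers}

Let $K$ be a finite extension of $\Q_{p}$, with algebraic closure $\bar{K}$, and let $\Cp$ be the completion of $\bar{K}$. We normalize the absolute value by $|p|=1/p$ and the valuation by $v(K^{\times})=\Z$. We write $G_{F}=\Gal(\bar{K}/F)$, and $\chi$ for the cyclotomic character, which has Hodge-Tate weight $1$. Differents are denoted by $\D$. We often use the fact that the ideal $\Tr_{M'/M}(\OO_{M'})$ has absolute value between $|\D_{M'/M}|$ and $p|\D_{M'/M}|$.

For a finite extension $M/K$, let $X_{M}$ be the set of $K$-embeddings of $M$ in $\bar{K}$. We identify $M \otimes_{K} \Cp$ with the algebra of functions $X_{M} \rightarrow \Cp$. The trace becomes summation over $X_{M}$, the action of $G_{K}$ on the second factor becomes $(gf)(x)=g(f(g^{-1}x))$, and for $F/K$ finite $M \otimes F$ consists of the functions fixed by $G_{F}$. By the theorem of Greither and Pareigis \cite{GP}, the Hopf-Galois structures on $M/K$ correspond to the regular groups $N$ of permutations of $X_{M}$ that are normalized by $G_{K}$. The Hopf algebra is $H=\bar{K}[N]^{G_{K}}$, acting through $(\eta f)(x)=f(\eta^{-1}x)$. Its antipode $\xi \mapsto \bar{\xi}$ is the adjoint for the trace form.

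We use two norms on $M \otimes \Cp$: the supremum norm $|f|$, and the norm $\|f\|$ whose unit ball is $\OO_{M} \otimes \OO_{\Cp}$. Both are submultiplicative, invariant under $G_{K}$, and unchanged when $M$ is enlarged. Operator norms are always taken with respect to $\| \cdot \|$. We have $|f| \leq \|f\|$, and expanding in the basis dual to an integral basis of $F/K$ gives
\begin{equation} \label{eqn_norms}
\|f\| \leq p \, |\D_{F/K}|^{-1} |f| \quad \mbox{for } f \in M \otimes F.
\end{equation}
We also need Ax's theorem \cite{Ax}: if $z \in \Cp$, $\varepsilon>0$ and $|gz-z| \leq \varepsilon$ for all $g \in G_{F}$, then $z$ is within $p^{3}\varepsilon$ of an element of $F$. Applying this at one point of each $G_{F}$-orbit on $X_{M}$, we see that a function $f$ with $|gf-f| \leq \varepsilon$ for all $g \in G_{F}$ is within $p^{3}\varepsilon$ of $M \otimes F$ in the supremum norm.

Now let $N$ be a torsion-free compact $p$-adic Lie group of dimension $h \geq 1$, with Lie algebra $\n$; see \cite{DDMS} for the standard facts about such groups. Let $N^{(n)}$ be the closed subgroup generated by the $p^{n}$-th powers. If $N_{0}$ is a uniform open characteristic subgroup, then $N_{0}^{p^{n}} \subseteq N^{(n)} \subseteq N_{0}^{p^{n-r}}$ for some $r$ and all $n \geq r$.

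A \emph{tower of type $N$} is a totally ramified algebraic extension $L/K$, together with a continuous regular action of $N$ on the profinite set $X=\Hom_{K}(L,\bar{K})$ which is normalized by $G_{K}$. Its $n$-th \emph{layer} is the subfield $L_{n}$ corresponding to the $G_{K}$-set $X_{n}=N^{(n)} \backslash X$. The group $N/N^{(n)}$ gives a Hopf-Galois structure on $L_{n}/K$, whose Hopf algebra we call $H_{n}$.

Fix a tower and a point $x_{0} \in X$. The action of $G_{K}$ on $X$ factors through the compact $p$-adic Lie group $\Hol(N)=N \rtimes \Aut(N)$. Let $\Gamma=\Gal(E/K)$ be the image of $G_{K}$ in $\Hol(N) \times \Z_{p}^{\times}$, the second component being $\chi$. Let $\g$ be the Lie algebra of $\Gamma$, and $I$ its inertia subgroup. The action of $I$ on $X$ is analytic and transitive, so the orbit maps $I \rightarrow X$ are submersions. Choose a lattice $\g_{0} \subset \g$ such that the sets $\Gamma_{m}=\exp(p^{m}\g_{0})$ are uniform open normal subgroups of $\Gamma$, and let $E_{m}$ be the fixed field of $\Gamma_{m}$. By shrinking $\g_{0}$ we arrange that, for all large $m$,
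\begin{equation} \label{eqn_trivial}
\Gamma_{m} \mbox{ acts trivially on } X_{m} \mbox{ and on } N^{(m)}/N^{(2m)}.
\end{equation}
The letter $C$ will denote positive constants independent of the indices $m,n$, and $a \asymp b$ means that $C^{-1}b \leq a \leq Cb$.

\begin{prop} \label{prop_different}
We have $|\D_{L_{n}/K}| \asymp |p|^{n}$ and $|\D_{E_{n}/K}| \asymp |p|^{n}$.
\end{prop}
\begin{proof}
For any finite extension $M/K$ we have $v(\D_{M/K})=\int_{-1}^{\infty} (1-1/k(u)) \, du$, where $k(u)$ is the common size of the orbits of the ramification group $G_{K}^{u}$ on $X_{M}$ \cite[Lemma 2.1]{CG}. By Sen's theorem \cite{Sen72} there is an $r$ such that $I \cap \Gamma_{m+r} \subseteq \Gamma^{m v(p)} \subseteq \Gamma_{m-r}$ for all $m \geq r$. Let $M$ be $L_{n}$ or $E_{n}$. Since $I$ is infinite and its orbit maps are submersions, after increasing $r$ we have $k(m v(p)) \geq p^{n-m-r}$ for all $m \geq 0$, and $k(m v(p))=1$ for $m \geq n+r$. Hence the integral is $n v(p)+O(1)$.
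\end{proof}

It follows that the pairing $\langle f,f' \rangle = p^{-n}\Tr_{L_{n}/K}(ff')$ on $L_{n} \otimes \Cp$ satisfies
\begin{equation} \label{eqn_pairing}
\sup_{\|f'\| \leq 1} |\langle f,f' \rangle| \asymp \|f\|.
\end{equation}

Let $\B$ be a lattice in an $H$-Galois extension, and $\A=\A_{H}(\B)$. We call $\B$ \emph{$p^{c}$-projective} if there are finitely many $a_{i} \in \B$ and $\phi_{i} \in \Hom_{\A}(\B,\A)$ such that
\begin{equation} \label{eqn_dual_basis}
p^{c}y=\sum_{i} \phi_{i}(y)a_{i} \quad \mbox{for all } y \in \B.
\end{equation}
For $c=0$ this says that $\B$ is projective over $\A$. We call a tower \emph{almost projective} if there is a $c$ such that every layer has a $p^{c}$-projective fractional ideal. It is enough that infinitely many layers have one:

\begin{prop} \label{prop_trace}
Let $M/K$ be $H$-Galois, and let $M_{0}$ be the fixed field of a $G_{K}$-stable normal subgroup of the underlying group. If $\B$ is a $p^{c}$-projective fractional ideal of $M$, then $\B_{0}=\Tr_{M/M_{0}}(\B)$ is $p^{c}$-projective in the quotient structure on $M_{0}/K$.
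\end{prop}
\begin{proof}
The operator $e_{0}=[M:M_{0}]^{-1}\Tr_{M/M_{0}}$ is a central idempotent of $H$, and the Hopf algebra of the quotient structure is $e_{0}H$. Extend the $\phi_{i}$ to $H$-linear maps $M \rightarrow H$. Since $e_{0}\phi_{i}(y)=\phi_{i}(e_{0}y)$, the rule $\Tr_{M/M_{0}}(y) \mapsto e_{0}\phi_{i}(y)$ defines an $e_{0}H$-linear map. It takes $\B_{0}$ into $e_{0}\A$, which preserves $\B_{0}$. Now apply $\Tr_{M/M_{0}}$ to \eqref{eqn_dual_basis}.
\end{proof}

In the next two sections we use almost projectivity only through the following consequence.

\begin{prop} \label{prop_convolution}
If the tower is almost projective, then each $L_{n}$ has a $K$-bilinear product $*$ with the following properties:
\begin{enumerate}
\item[(i)] $\|y*z\| \leq C\|y\|\|z\|$ for all $y,z \in L_{n} \otimes \Cp$;
\item[(ii)] each map $z \mapsto y*z$ lies in $H_{n} \otimes \Cp$, and each map $y \mapsto y*z$ commutes with $N$;
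\item[(iii)] $y*1=1*y=p^{-n}\Tr_{L_{n}/K}(y)$.
\end{enumerate}
Moreover, for each $m \leq n$ there is a $y \in L_{n}$ with $\|y\| \leq C$ such that
\begin{equation} \label{eqn_lift}
y*z=z*y=p^{-m}\Tr_{L_{m}/K}(z) \quad \mbox{for all } z \in L_{m}.
\end{equation}
\end{prop}
\begin{proof}
Scale the $p^{c}$-projective ideal $\B$ so that $p\OO_{L_{n}} \subseteq \B \subseteq \OO_{L_{n}}$, and write $\Tr=\Tr_{L_{n}/K}$. The linear form $y \mapsto \phi_{i}(y) \cdot 1$ is $N$-invariant, so it equals $\beta_{i}p^{-n}\Tr$ for some $\beta_{i} \in K$. Taking traces in \eqref{eqn_dual_basis} gives $p^{c}=\sum_{i} \beta_{i}p^{-n}\Tr(a_{i})$, so by Proposition \ref{prop_different} we have $|\beta_{i}| \geq C^{-1}$ for some $i$. For this $i$, put $y*z=\beta_{i}^{-1}\phi_{i}(y)z$. Then (i), (ii) and the formula for $y*1$ are clear. The element $\phi_{i}(1)$ is invariant under left multiplication by $N$, so it acts as a multiple of $\Tr$. Evaluating $1*1$ identifies the multiple and gives (iii).

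By Proposition \ref{prop_different} there is a $y$ with $\|y\| \leq C$ and $\Tr_{L_{n}/L_{m}}(y)=p^{n-m}$. Let $e_{0} \in H_{n}$ be the central idempotent projecting onto $L_{m}$. For $z \in L_{m}$, (ii) gives $y*z=(e_{0}y)*z$ and $z*y=z*(e_{0}y)$. Since $e_{0}y=p^{n-m}/[L_{n}:L_{m}]$, equation \eqref{eqn_lift} follows from (iii).
\end{proof}

When $N$ is abelian we write it additively as $T \cong \Z_{p}^{h}$, and $X$ is an affine space under $T$. Let $\widetilde{T}$ be the dual of the module of affine functions $X \rightarrow \Z_{p}$. There is an exact sequence of $G_{K}$-modules
\[ 0 \rightarrow T \rightarrow \widetilde{T} \rightarrow \Z_{p} \rightarrow 0, \]
in which $X$ is the preimage of $1$. We put $V=T[1/p]$ and $\widetilde{V}=\widetilde{T}[1/p]$. The space $\widetilde{V}$, which is spanned by $X$, is the Galois representation attached to the tower.

\section{The action of the Sen operator} \label{section_Sen}

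We recall Sen's theory \cite{Sen80}. Fix a faithful matrix representation $\tau$ of $\Gamma$ over $\Q_{p}$, and let $\widehat{E}$ be the completion of $E$. There are matrices $P$ and $\Theta$ over $\widehat{E}$, with $P$ invertible, such that
\begin{equation} \label{eqn_Sen}
\tau(g) \, g(P)=\exp(\Theta \log \chi(g)) \, P \quad \mbox{for all } g \in \Gamma_{m}, \; m \mbox{ large}.
\end{equation}
By \cite[Theorem 11]{Sen80}, the Lie algebra of $I$ is the smallest $\Q_{p}$-subspace whose $\Cp$-span contains $\Theta$. In particular $\Theta \in \g \otimes \widehat{E}$, and its image in any representation of $\Gamma$ is the Sen operator of that representation. In this section we prove:

\begin{thm} \label{thm_rank_one}
If the tower is almost projective, then $N$ is abelian and $\Theta$ has rank one on $\widetilde{V} \otimes \Cp$.
\end{thm}

Call a $\Q_{p}$-linear form $\lambda : \g \rightarrow \widehat{E}$ \emph{exact} if there are elements $z_{m} \in \Cp$ such that
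\[ \sup_{g \in G_{E_{m}}} |gz_{m}-z_{m}-\lambda(\log g)|=o(|p|^{m}) \quad \mbox{as } m \rightarrow \infty, \]
where $\log g$ is the logarithm of the image of $g$ in $\Gamma_{m}$. By Ax's theorem we may then take $|z_{m}| \leq C|p|^{m}$, and it follows that the exact forms are an $\widehat{E}$-vector space. The next result is a first-order version of Berger and Colmez's description of the locally analytic vectors of $\widehat{E}$ \cite{BC}, and the second half of its proof is modelled on an argument of Tate \cite{Tate}.

\begin{prop} \label{prop_exact}
A form $\lambda$ is exact if and only if $\lambda(\Theta)=0$.
\end{prop}
\begin{proof}
For $g \in G_{E_{m}}$, equation \eqref{eqn_Sen} gives
\[ g(P)-P=\big( \Theta \log \chi(g)-\log \tau(g) \big) P+O(|p|^{2m}). \]
Thus the matrix entries of $Y \mapsto (Y-d\chi(Y)\Theta)P$ are exact forms. Taking linear combinations, we find that $\lambda-\lambda(\Theta)d\chi$ is exact for every $\lambda$. It remains to show that $d\chi$ is not exact.

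Suppose that it is. There is an $r$ such that $\chi(\Gamma_{m})=1+p^{m+r}\Z_{p}$ for all large $m$. Fix $k$, and let $F=E_{m}(\mu_{p^{m+r+k}})$. This is a cyclic extension of $E_{m}$ of degree $p^{k}$. Since it contains the indicated roots of unity we have $|\D_{F/K}| \leq C|p|^{m+k}$, and so $|\D_{F/E_{m}}| \leq C|p|^{k}$ by Proposition \ref{prop_different}. Here and below $C$ is also independent of $k$. If $m$ is large enough in terms of $k$, Ax's theorem gives a $z \in F$ with $|z-z_{m}| \leq C|p|^{m+k}$. Choose $g \in G_{E_{m}}$ with $\log \chi(g)=p^{m+r}$. Then $|gz-z-p^{m+r}| \leq C|p|^{m+k}$, and taking the trace from $F$ to $E_{m}$ gives $|p|^{m+r+k} \leq C|p|^{m+2k}$. This is false for large $k$.
\end{proof}

For $x \in X$ define $s_{x} : \Gamma \rightarrow N$ by $gx=s_{x}(g)x$. Let $d_{x} : \g \rightarrow \n$ be its differential at the identity, and put $\Theta_{x}=d_{x}(\Theta) \in \n \otimes \widehat{E}$. Since $d_{x}$ maps the Lie algebra of $I$ onto $\n$, Sen's theorem shows that
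\begin{equation} \label{eqn_generic}
\Theta_{x} \mbox{ does not lie in the } \Cp\mbox{-span of any proper } \Q_{p}\mbox{-subspace of } \n.
\end{equation}

\begin{prop} \label{prop_line}
Suppose that for each large $m$ there is a $K$-linear endomorphism $\xi_{m}$ of $L_{2m}$ which commutes with $N$, has norm at most $C$, and restricts to $p^{-m}\Tr_{L_{m}/K}$ on $L_{m}$. Then the line $\Cp\Theta_{x}$ is independent of $x$.
\end{prop}
\begin{proof}
Let $x,x' \in X$, and let $\lambda : \n \rightarrow \widehat{E}$ be a linear form with $\lambda(\Theta_{x'})=0$. We must show that $\lambda(\Theta_{x})=0$. By Proposition \ref{prop_exact} the form $\lambda d_{x'}$ is exact; choose corresponding elements $z_{m}$. Let $U=N^{(m)}x'$, and define a function $f$ on $X$, zero outside $U$, by
\[ f(\eta x')=z_{m}+\lambda(\log \eta) \quad \mbox{for } \eta \in N^{(m)}. \]
For $g \in G_{E_{m}}$ we have $gU=U$ and $g\eta x'=(g\eta g^{-1})s_{x'}(g)x'$, where
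\[ \log \big( (g\eta g^{-1})s_{x'}(g) \big)=\log \eta+d_{x'}(\log g)+O(|p|^{2m}). \]
Since $\lambda$ takes values in $\widehat{E}$, it follows that $|gf-f|=o(|p|^{m})$, uniformly in $g$. Also $f$ varies by $O(|p|^{2m})$ on the fibres of $X \rightarrow X_{2m}$. By Ax's theorem there is therefore an $f_{m} \in L_{2m} \otimes E_{m}$ with $|f-f_{m}|=o(|p|^{m})$.

Choose forms $\lambda_{m} : \n \rightarrow E_{m}$ converging to $\lambda$. For $\eta \in N^{(m)}$ put
\[ r_{\eta}=\eta^{-1}f_{m}-f_{m}-\lambda_{m}(\log \eta)1_{U}, \]
where $1_{U} \in L_{m} \otimes E_{m}$ is the characteristic function of $U$. By construction $|r_{\eta}|=o(|p|^{m})$, uniformly in $\eta$. By \eqref{eqn_trivial} we have $r_{\eta} \in L_{2m} \otimes E_{m}$, so \eqref{eqn_norms} and Proposition \ref{prop_different} give $\|r_{\eta}\|=o(1)$. Now apply $p^{m}\xi_{m}$, which takes $1_{U}$ to the constant function $1$. We find that $f'_{m}=p^{m}\xi_{m}(f_{m}) \in L_{2m} \otimes E_{m}$ satisfies
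\[ f'_{m}(\eta x)-f'_{m}(x)=\lambda(\log \eta)+o(|p|^{m}) \quad \mbox{for } \eta \in N^{(m)}. \]
For $g \in G_{E_{m}}$ we may take $\eta=s_{x}(g)$. Then $f'_{m}(\eta x)=g(f'_{m}(x))$ and $\log \eta=d_{x}(\log g)+O(|p|^{2m})$. Hence $\lambda d_{x}$ is exact, and $\lambda(\Theta_{x})=0$ by Proposition \ref{prop_exact}.
\end{proof}

We apply this both to the given Hopf-Galois structure and to its opposite. (The symmetry between the two at integral level is studied in \cite{TrumanCommuting}.)

\begin{proof}[Proof of Theorem \ref{thm_rank_one}]
Take $y$ as in \eqref{eqn_lift}, with $n=2m$. The maps $z \mapsto z*y$ satisfy the hypothesis of Proposition \ref{prop_line}, so the line $\ell=\Cp\Theta_{x}$ is independent of $x$.

Identify $N$ with $X$ by $\eta \mapsto \eta x_{0}$. The group $N'$ of right translations is the centralizer of $N$, and it makes $L/K$ a tower with the same layers. The maps $z \mapsto y*z$ lie in $H_{2m}$, so they commute with $N'$, and Proposition \ref{prop_line} applies to this tower too. At $x=\eta x_{0}$, the vector which plays the role of $\Theta_{x}$ for $N'$ is, up to sign, $\Ad(\eta)^{-1}\Theta_{x}$. Therefore $\ell$ is stable under $\Ad(N)$.

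Let $1 \neq \eta \in N$. Since $N$ is torsion-free, $\Ad(\eta)$ fixes the nonzero vector $\log(\eta^{p^{k}})$ for large $k$. So the image of $\Ad(\eta)-1$ is a proper subspace of $\n$, and by \eqref{eqn_generic} its span does not contain $\ell$. Hence $\Ad(\eta)-1$ kills $\ell$, and applying \eqref{eqn_generic} to its kernel gives $\Ad(\eta)=1$. Thus the centre of $N$ is open. By Schur's theorem the commutator subgroup of $N$ is finite, and so it is trivial.

Now $s_{x}(g)=gx-x$ in $\widetilde{V}$, so $\Theta_{x}=\Theta x$. Since $X$ spans $\widetilde{V}$, the image of $\Theta$ is $\ell$.
\end{proof}

\begin{prop} \label{prop_proper}
Suppose that $N$ is abelian and that $\Theta$ has rank one on $\widetilde{V} \otimes \Cp$. Then $\Theta$ kills every proper subspace $V'$ of $V$ that is stable under an open subgroup of $G_{K}$.
\end{prop}
\begin{proof}
We have $\Theta V' \subseteq (V' \otimes \Cp) \cap \Cp\Theta_{x_{0}}$, which is zero by \eqref{eqn_generic}.
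\end{proof}

\section{Characters and de Rham periods} \label{section_periods}

Throughout this section the tower is almost projective, so that $N=T$ is abelian, and $h \geq 2$. Our goal is the following:

\begin{thm} \label{thm_de_Rham}
The representation $\widetilde{V}$ is de Rham, with Hodge-Tate weights $1,0,\ldots,0$.
\end{thm}

Let $T^{\vee}=\Hom(T,\Z_{p}(1))$ and $V^{\vee}=T^{\vee}[1/p]$, so that $V^{\vee}/T^{\vee}=\Hom(T,\mu_{p^{\infty}})$. For $\psi \in V^{\vee}$, let $e_{\psi} : X \rightarrow \mu_{p^{\infty}}$ send $x$ to the value of the corresponding character at $x-x_{0}$. The functions $e_{\psi}$ with $\psi \in p^{-n}T^{\vee}/T^{\vee}$ form a basis of $L_{n} \otimes \Cp$ consisting of eigenvectors for $T$. Put
\[ \nu(\psi)=\|e_{\psi}\| \, \|e_{-\psi}\|. \]
Then $\nu=1$ on $T^{\vee}$ and $\nu(\psi \pm \psi') \leq \nu(\psi)\nu(\psi')$. Also $\nu(g\psi)=\nu(\psi)$ for $g \in G_{K}$, because $ge_{\psi}$ is a root of unity times $e_{g\psi}$. We first show that $\nu$ is bounded. By \eqref{eqn_pairing}, this says that the Lagrange resolvents of all elements of $\OO_{L_{n}}$ are divisible by the different, up to a bounded factor.

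\begin{prop} \label{prop_w}
There is a constant $C_{0}$, and for each $n$ an endomorphism $w$ of $L_{n} \otimes \Cp$ of norm at most $C_{0}$, such that $w(1)=1$ and $w(e_{\psi})=w_{\psi}e_{\psi}$ with $|w_{\psi}| \leq C_{0}/\nu(\psi)$ for all $\psi \in p^{-n}T^{\vee}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop_convolution}(ii), the map $y \mapsto y*e_{\psi}$ commutes with $T$ and has image in $\Cp e_{\psi}$. So $y*e_{\psi}=u_{\psi}\langle y,e_{-\psi} \rangle e_{\psi}$ for some scalar $u_{\psi}$. Part (iii) gives $u_{0}=1$, while part (i) and \eqref{eqn_pairing} give $|u_{\psi}| \leq C/\|e_{-\psi}\|$. Let $y_{0}$ be the function with $\langle y_{0},f \rangle=f(x_{0})$ for all $f$. Then $\|y_{0}\| \leq C$ by \eqref{eqn_pairing}. So the operator $u : f \mapsto y_{0}*f$ has norm at most $C$, and $u(e_{\psi})=u_{\psi}e_{\psi}$. Its adjoint $\bar{u}$ also has norm at most $C$, and $\bar{u}(e_{\psi})=u_{-\psi}e_{\psi}$. Take $w=u\bar{u}$.
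\end{proof}

Let $W$ be the largest subspace of $V^{\vee}$ on which $\nu$ is bounded. It is stable under $G_{K}$. We write $W^{\perp} \subseteq V$ for its annihilator.

\begin{prop} \label{prop_bounded_mod_W}
For each real number $B$, the set $\{ \psi \mid \nu(\psi) \leq B \}$ has bounded image in $V^{\vee}/W$.
\end{prop}
\begin{proof}
We claim first that no nonzero vector of $V^{\vee}/W$ is killed by $\g$. Such a vector $\psi$ would be a nonzero $G_{F}$-equivariant map $W^{\perp} \rightarrow \Q_{p}(1)$, for some finite extension $F/K$. Then $\Theta$ does not kill $W^{\perp}$, so $W=0$ by Proposition \ref{prop_proper}. For each $s \in \Q_{p}$ the line $\bar{K}e_{s\psi}$ is $G_{F}$-stable, so by Hilbert's Theorem 90 it contains a nonzero element of $L \otimes F$. Now \eqref{eqn_norms} gives $\|e_{s\psi}\| \leq p|\D_{F/K}|^{-1}$ for all $s$. Hence $\psi \in W=0$, a contradiction.

Suppose that the proposition is false. Then there are $\psi_{i}$ with $\nu(\psi_{i}) \leq B$, and integers $n_{i} \rightarrow \infty$, such that $p^{n_{i}}\psi_{i}$ converges modulo $W$ to some $\psi \notin W$. By the claim there is a $Y \in \g$ with $Y\psi \notin W$. Given $s \in \Q_{p}$, put $g_{i}=\exp(p^{n_{i}}sY) \in \Gamma$ for large $i$. Then $g_{i}\psi_{i}-\psi_{i}$ converges to $sY\psi$ modulo $W$, so for large $i$ it lies in $sY\psi+W+T^{\vee}$. Therefore $\nu(sY\psi) \leq B^{2}\sup_{W}\nu$ for all $s$. This means that $Y\psi \in W$, a contradiction.
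\end{proof}

\begin{prop} \label{prop_bounded}
The function $\nu$ is bounded on $V^{\vee}$.
\end{prop}
\begin{proof}
Suppose not, so that $T'=T \cap W^{\perp}$ has rank $h' \geq 1$. Choose $k \geq 1$ with $C_{0}|p|^{k}<1$, and then $B>C_{0}|p|^{-hk}$. By Proposition \ref{prop_bounded_mod_W} there is an $s$ such that $e_{\psi}$ is invariant under $p^{s}T'$ whenever $\nu(\psi) \leq B$.

For $n \geq s$, let $M$ be the subfield of $L_{n}$ fixed by $p^{s}T'$, so that $[L_{n}:M]=p^{(n-s)h'}$. There is a $y \in L_{n}$ with
\[ \Tr_{L_{n}/M}(y)=[L_{n}:M] \quad \mbox{and} \quad |y| \leq |p|^{(n-s)h'} \, |\D_{L_{n}/M}|^{-1}. \]
If $h'<h$, then $M$ contains the $n$-th layer of the tower defined by $X/T'$, and Proposition \ref{prop_different}, applied to both towers, gives $|\D_{L_{n}/M}| \geq C^{-1}$. If $h'=h$, then $h' \geq 2$ and $|\D_{L_{n}/M}| \geq |\D_{L_{n}/K}| \geq C^{-1}|p|^{n}$. In both cases $\|y\| \leq C_{1}|p|^{n}$, with $C_{1}$ independent of $n$.

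The average of $y$ over $p^{s}T'$ is $1$. So in the expansion $1-y=\sum b_{\psi}e_{\psi}$, only those $\psi$ with $\nu(\psi)>B$ occur. For large $n$ we have $|1-y| \leq 1$, and Fourier inversion gives $|b_{\psi}| \leq |p|^{-hn}$. Take $n=kj$, apply $w^{j}$, and evaluate at $x_{0}$. We obtain
\[ 1=\Big| (w^{j}y)(x_{0})+\sum_{\psi} b_{\psi}w_{\psi}^{j} \Big| \leq \max \Big( C_{1}\big( C_{0}|p|^{k} \big)^{j}, \; \big( C_{0}|p|^{-hk}/B \big)^{j} \Big). \]
The right hand side tends to $0$ as $j \rightarrow \infty$, a contradiction.
\end{proof}

We now have a bounded group of roots of unity in $L \otimes \Cp$. To obtain periods from it, we imitate Fontaine's construction \cite{Fontaine} of the element $t \in \BdR$ from the roots of unity in $\Cp$.

\begin{proof}[Proof of Theorem \ref{thm_de_Rham}]
For $k \geq 2$ let $B_{k}$ be the Banach $K$-algebra $\BdR/t^{k}\BdR$. Let $\mathbb{B}=B_{k} \widehat{\otimes}_{K} B_{k}$, with $G_{K}$ acting on the second factor only. The projection $\mathbb{B} \rightarrow \Cp \widehat{\otimes}_{K} \Cp$ has a continuous linear section, and its kernel $J$ is a closed nilpotent ideal. Map $L \otimes \Cp$ to $\Cp \widehat{\otimes}_{K} \Cp$ by $x_{0} \otimes 1$. By Proposition \ref{prop_bounded}, the group $\mathcal{U}$ generated by $\mu_{p^{\infty}}$ and the $e_{\psi}$ is bounded.

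Choose lifts $\widetilde{\epsilon} \in \mathbb{B}$ of the elements $\epsilon \in \mathcal{U}$ which form a bounded set. Since $J$ is nilpotent, their inverses also form a bounded set, and $\log$ is given on $1+J$ by a polynomial. Each $\epsilon$ also has a unique lift $\epsilon^{\circ}$ of finite order. Put $\lambda(\epsilon)=\log(\widetilde{\epsilon}/\epsilon^{\circ})$. As $\epsilon \mapsto \epsilon^{\circ}$ is multiplicative, $\lambda(\epsilon\epsilon')-\lambda(\epsilon)-\lambda(\epsilon')$ is bounded on $\mathcal{U} \times \mathcal{U}$. A different bounded choice of lifts changes $\lambda$ by a bounded function.

An element $l \in \Hom(\widetilde{T},\Z_{p}(1))$ is an affine function $X \rightarrow \Z_{p}(1)$. Its reductions $\epsilon_{n}(l) : X \rightarrow \mu_{p^{n}}$ lie in $\mathcal{U}$ and satisfy $\epsilon_{n+1}(l)^{p}=\epsilon_{n}(l)$. By the preceding paragraph the limit
\[ \Lambda(l)=\lim_{n \rightarrow \infty} p^{n}\lambda(\epsilon_{n}(l)) \in \mathbb{B} \]
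exists, is independent of the lifts, and is bounded and additive in $l$. Hence $\Lambda$ is $\Z_{p}$-linear and $G_{K}$-equivariant.

For $g \in G_{K}$, the continuous homomorphism $\mu_{g} : \mathbb{B} \rightarrow B_{k}$ given by $b \otimes b' \mapsto g(b)b'$ lifts evaluation at $gx_{0}$. So if $l(gx_{0})=(\zeta_{n})_{n} \in \Z_{p}(1)$, then $\mu_{g}\Lambda(l)=\lim \log(\widetilde{\zeta}_{n}^{\,p^{n}})$ for any bounded lifts $\widetilde{\zeta}_{n} \in B_{k}$ of the $\zeta_{n}$. Using Teichm\"uller lifts, and the usual identification $\Z_{p}(1)=\Z_{p}t$, we obtain
\begin{equation} \label{eqn_period}
\mu_{g}\Lambda(l)=l(gx_{0}).
\end{equation}

Let $\VV=\widetilde{V} \otimes \BdR$ and $D_{k}=(t^{-1}\VV/t^{k-1}\VV)^{G_{K}}$. The $K$-space $D_{k}$ is finite dimensional, since each $(\widetilde{V} \otimes \Cp(i))^{G_{K}}$ is. We may view $\Lambda$ as an element of $B_{k} \widehat{\otimes}_{K} (t^{-1}\VV/t^{k-1}\VV)$ fixed by the action of $G_{K}$ on the second factor. Expanding in a Banach basis of the first factor shows that $\Lambda \in B_{k} \otimes_{K} D_{k}$. Now \eqref{eqn_period} says that every $gx_{0} \in X$ lies in $B_{k}D_{k}$.

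Put $D=\varprojlim D_{k}=(t^{-1}\VV)^{G_{K}}$. By finite dimensionality, $D$ and $D_{k}$ have the same image in $D_{2}$ for large $k$. Since $X$ spans $\widetilde{V}$, we conclude that $\VV \subseteq \BdR D+t\VV$. By Nakayama's lemma,
\[ \VV \subseteq \BdR D \subseteq t^{-1}\VV. \]
So $\widetilde{V}$ is de Rham and its Hodge-Tate weights lie in $\{0,1\}$. The weight $1$ occurs exactly once, by Theorem \ref{thm_rank_one}.
\end{proof}

\section{Kummer towers} \label{section_Kummer}

From now on $h \geq 2$. Let $K'/K$ be a finite extension, $\F$ a one-dimensional formal group of height $h$ over $\OO_{K'}$, and $\alpha$ an element of the maximal ideal of $\OO_{K'}$. We say that the tower is \emph{Kummer over $K'$}, with data $(\F,\alpha)$, if there is a $G_{K'}$-equivariant identification
\[ X \cong \{ (\omega_{n})_{n \geq 0} \mid \omega_{0}=\alpha, \; [p]_{\F}(\omega_{n+1})=\omega_{n} \} \]
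under which $N$ becomes the Tate module $T_{p}\F$, acting by translations. We then regard $\omega_{n}$ as a function on $X$, that is, as an element of $L_{n} \otimes K'$. It generates the order
\[ S_{n}=\OO_{K'}[\omega_{n}] \cong \OO_{K'}[[Z]]/([p^{n}]_{\F}(Z)-\alpha). \]
The derivative of $[p^{n}]_{\F}$ is $p^{n}$ times a unit, so the dual of $S_{n}$ for the trace form is $p^{-n}S_{n}$.

Let $\HH_{n} \subset H_{n} \otimes K'$ be the Hopf order dual to the coordinate ring of $\F[p^{n}]$. Then $S_{n}$ is an $\HH_{n}$-Galois extension of $\OO_{K'}$, and hence a free $\HH_{n}$-module of rank one \cite{ChildsMoss}, \cite{ChildsHurley}. Since $h \geq 2$, the Cartier dual of $\F[p^{\infty}]$ is connected, of dimension $h-1$. So each $\HH_{n}$ is a local ring, and by \cite{Tate}
\begin{equation} \label{eqn_R}
R=\varprojlim \HH_{n} \cong \OO_{K'}[[t_{1},\ldots,t_{h-1}]].
\end{equation}

\begin{prop} \label{prop_commensurable}
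If the tower is Kummer over $K'$, then there is a $c$ such that
\[ p^{c}S_{n} \subseteq \OO_{L_{n}} \otimes \OO_{K'} \subseteq p^{-c}S_{n} \quad \mbox{for all } n. \]
Every fractional ideal of every layer is then $p^{4c+4}$-projective.
\end{prop}
\begin{proof}
By \eqref{eqn_norms}, a fixed power of $p$ multiplies $S_{n}$ into $\OO_{L_{n}} \otimes \OO_{K'}$. Taking duals for the trace form and using Proposition \ref{prop_different} gives the other inclusion.

Put $b=c+1$. After scaling a fractional ideal $\B$ of $L_{n}$, the lattice $\B'=\B \otimes \OO_{K'}$ lies between $p^{b}S_{n}$ and $p^{-b}S_{n}$, so its associated order contains $p^{2b}\HH_{n}$. Write $S_{n}=\HH_{n}a$. The map $\xi a \mapsto p^{3b}\xi$ and the element $p^{b}a$ show that $\B'$ is $p^{4b}$-projective. This says that $p^{4b}$ lies in the image of $\Hom_{\A}(\B,\A) \otimes \B \rightarrow \End(\B)$ after the faithfully flat base change to $\OO_{K'}$, where $\A$ is the associated order of $\B$. So $\B$ is $p^{4b}$-projective.
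\end{proof}

\begin{prop} \label{prop_formal_group}
If $N$ is abelian and $\widetilde{V}$ is de Rham with Hodge-Tate weights $1,0,\ldots,0$, then the tower is Kummer over a finite extension of $K$.
\end{prop}
\begin{proof}
By the $p$-adic monodromy theorem \cite{Berger}, $\widetilde{V}$ is semistable over some finite extension $K'$. We show that it is crystalline (compare \cite{JK}). By weak admissibility, the Frobenius slopes of $D_{\mathrm{st}}(\widetilde{V})$ lie in $[-1,0]$ and have sum $-1$. The monodromy operator lowers slopes by $1$, so it vanishes unless $-1$ is a slope. In that case the part of slope $-1$ would be a weakly admissible subobject of dimension one. It would give a $G_{K'}$-stable line of Hodge-Tate weight $1$, necessarily contained in $V$. Since $h \geq 2$, this contradicts Proposition \ref{prop_proper}.

A stable lattice in a crystalline representation with weights in $\{0,1\}$ is the Tate module of a $p$-divisible group \cite[Corollary 2.2.6]{Kisin}. So $T$ is the Tate module of a $p$-divisible group of dimension one over $\OO_{K'}$. Proposition \ref{prop_proper}, applied to the Tate module of the identity component, shows that this group is connected. It therefore comes from a formal group $\F$ of height $h$.

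The class of the torsor $X$ in $H^{1}(K',T)$ maps into $H^{1}_{f}(K',V)$, because $\widetilde{V}$ is crystalline. As $V$ has no Frobenius slope $0$, we have $H^{1}_{f}(K',V)=H^{1}_{e}(K',V)$. By \cite[Example 3.10.1]{BK} this space is spanned by the image of the Kummer map $\F(\OO_{K'}) \rightarrow H^{1}(K',T)$. The cokernel of that map is the Tate module of $H^{1}(K',\F(\OO_{\bar{K}}))$, which is torsion-free. So $X$ is the Kummer torsor of some point $\alpha$.
\end{proof}

Combining Theorems \ref{thm_rank_one} and \ref{thm_de_Rham} with Propositions \ref{prop_formal_group} and \ref{prop_commensurable}, we obtain:

\begin{thm} \label{thm_projective}
Let $L/K$ be a tower of type $N$, where $\dim N \geq 2$. The following are equivalent:
\begin{enumerate}
\item[(a)] for some $c$, infinitely many layers have a $p^{c}$-projective fractional ideal;
\item[(b)] $N$ is abelian, and $\widetilde{V}$ is de Rham with Hodge-Tate weights $1,0,\ldots,0$;
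\item[(c)] the tower is Kummer over some finite extension of $K$;
\item[(d)] for some $c$, every fractional ideal of every layer is $p^{c}$-projective.
\end{enumerate}
In particular, if (b) fails, then for all large $n$ no fractional ideal of $L_{n}$ is free, or even projective, over its associated order in $H_{n}$.
\end{thm}

\begin{example}
Suppose that the fields $L_{n}=K(a^{1/p^{n}},b^{1/p^{n}})$ are totally ramified of degree $p^{2n}$ over $K$. With their natural Hopf-Galois structures they form a tower in which $V=\Q_{p}(1)^{2}$. The weight $1$ occurs twice, so for large $n$ no fractional ideal is projective, although $H_{n}$ is just a product of copies of $K$.
\end{example}

\begin{example}
In a Galois tower with its classical structure $G_{K}$ acts trivially on $N$, so (b) and (c) never hold. In dimension one, however, the layers of the cyclotomic $\Z_{p}$-extension of $\Q_{p}$ all have free valuation rings, by Leopoldt's theorem \cite{Leopoldt}. So the hypothesis $\dim N \geq 2$ cannot be removed from Theorem \ref{thm_projective}, or from Theorem \ref{thm_free} below.
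\end{example}

\section{Freeness of the valuation rings} \label{section_free}

We now turn from bounded denominators to freeness itself, and prove our main theorem:

\begin{thm} \label{thm_free}
Let $p$ be odd, and let $L/K$ be a tower of type $N$, where $\dim N \geq 2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\OO_{L_{n}}$ is free over its associated order in $H_{n}$ for infinitely many $n$;
\item[(b)] $\OO_{L_{n}}$ is free over its associated order in $H_{n}$ for all $n$;
\item[(c)] there is a finite tame extension $K'/K$ such that, for all $n$, $\OO_{L_{n}K'}$ is free over a Hopf order in $H_{n} \otimes K'$;
\item[(d)] the tower is Kummer over a finite tame extension $K'/K$, with data $(\F,\alpha)$ in which $\alpha$ is a uniformizer of $K'$.
\end{enumerate}
\end{thm}

Wild inertia acts transitively on $X$, so for tame $K'/K$ the extension $LK'/K'$ is again a tower of type $N$. Unramified base change preserves freeness. When $N$ is abelian it also reflects freeness, because projectivity descends and an invertible module over a semilocal commutative ring is free.

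\begin{prop} \label{prop_sufficient}
For every $p$, condition (d) implies (b) and (c).
\end{prop}
\begin{proof}
The ring $S_{n}$ is defined by an Eisenstein polynomial, so it equals $\OO_{L_{n}K'}$, and (c) holds. The Galois closure of $K'/K$ is unramified over $K'$ \cite[Proposition 5.2]{Truman}. So after unramified extensions of $K'$ and $K$, we may suppose that $K'/K$ is totally ramified and Galois, with group $\Delta$ of order prime to $p$. Both $S_{n}$ and its associated order $\HH_{n}$ are $\Delta$-stable. Since $\HH_{n}$ is local and $S_{n}$ has trace ideal $p^{n}\OO_{K'}$, any $y \in S_{n}$ of trace $p^{n}$ is a free generator. Averaging over $\Delta$, we may take $y \in \OO_{L_{n}}$. Then $\OO_{L_{n}}=S_{n}^{\Delta}=\HH_{n}^{\Delta}y$.
\end{proof}

For the next four propositions we assume (a). By Theorem \ref{thm_projective} the tower is Kummer over some finite Galois extension $K'/K$. After an unramified extension of $K$, we may suppose that $K'/K$ is totally ramified. Let $\pi'$ be a uniformizer of $K'$, and let $\Delta=\Gal(K'/K)$, acting on $L \otimes K'$ through the second factor.

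\begin{prop} \label{prop_descent_data}
For each $\sigma \in \Delta$ there is an isomorphism $g_{\sigma} : \F \rightarrow \F^{\sigma}$ over $\OO_{K'}$ such that $\sigma(\omega_{n})=g_{\sigma}(\omega_{n})$ for all $n$. We may choose $K'$ and $(\F,\alpha)$ so that the power series $g_{\sigma}$ are distinct modulo $\pi'$.
\end{prop}
\begin{proof}
The functions $\sigma(\omega_{n})$ show that the tower is also Kummer with data $(\F^{\sigma},\sigma\alpha)$. The resulting isomorphism $T_{p}\F \cong T \cong T_{p}\F^{\sigma}$ comes from an isomorphism $g_{\sigma}$, by Tate's full faithfulness theorem \cite[Theorem 4]{Tate}. The differences in $\F^{\sigma}$ between $\sigma(\omega_{n})$ and $g_{\sigma}(\omega_{n})$ are $T$-invariant, hence constant. They form a sequence in $\F^{\sigma}(\OO_{K'})$ in which each term is $p$ times the next, so they are all zero.

Reduction of the $g_{\sigma}$ modulo $\pi'$ defines an anti-homomorphism from $\Delta$ to the automorphism group of the special fibre of $\F$. Let $\Delta_{0}$ be its kernel. By \cite[Theorem 3.1]{LT}, every lift of this special fibre is isomorphic to a unique specialization of the universal deformation over $\OO_{K}[[u_{1},\ldots,u_{h-1}]]$, by a unique isomorphism that reduces to the identity. So we may suppose that $\F$ is such a specialization. For $\sigma \in \Delta_{0}$, uniqueness then gives $\F^{\sigma}=\F$ and $g_{\sigma}(Z)=Z$. Hence the tower is Kummer over the fixed field of $\Delta_{0}$.
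\end{proof}

We fix such a choice. The rings $S_{n}$ and $\HH_{n}$ are then $\Delta$-stable. Choose $x \in X$ at which the $\omega_{n}$ do not all vanish, so that $v(\omega_{n}(x)) \rightarrow 0$. Given units $u_{\sigma} \in \OO_{K'}^{\times}$, a Vandermonde determinant shows that $\sum_{\sigma} u_{\sigma}g_{\sigma}(Z)^{j}$ is nonzero modulo $\pi'$ for some $j \geq 0$. For this $j$,
\begin{equation} \label{eqn_small}
v \Big( \sum_{\sigma \in \Delta} u_{\sigma} \, \sigma(\omega_{n}^{j})(x) \Big) \rightarrow 0 \quad \mbox{as } n \rightarrow \infty.
\end{equation}

Next we take a limit of the free modules. Let $\delta_{n} \in [0,1)$ be the fractional part of $v(\D_{L_{n}/K})$, and let $J_{n}=\{ y \in L_{n} \mid v(y) \geq -\delta_{n} \}$. This is a multiple of $\D_{L_{n}/K}^{-1}$ by an element of $K$. So if $\OO_{L_{n}}$ is free, then the dual $J_{n}^{*}=\Hom(J_{n},\OO_{K})$ is free over $\A_{H_{n}}(J_{n})$, which is the image of $\A_{H_{n}}(\OO_{L_{n}})$ under the antipode.

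Pass to a sequence of such $n$ along which $\delta_{n}$ has a limit $\delta \in [0,1]$ and, for each $m$, the ideal $J_{n} \cap L_{m}$ has an eventually constant value $I_{m}$. Then $I_{m+1} \cap L_{m}=I_{m}$ and $1 \in I_{m}$. Every $y \in I_{m}$ satisfies $v(y) \geq -\delta$ and $v(y)>-1$. Let $\A_{m}=\A_{H_{m}}(I_{m})$. For large $n$ in our sequence $I_{m}^{*}$ is a quotient of $J_{n}^{*}$, so it is free over the image of $\A_{H_{n}}(J_{n})$ in $H_{m}$, and this image must be $\A_{m}$. Thus, for every $m$,
\begin{equation} \label{eqn_I}
I_{m}^{*} \mbox{ is free over } \A_{m}, \quad \mbox{and} \quad \bar{\xi}\OO_{L_{m}} \subseteq \OO_{L_{m}} \mbox{ for all } \xi \in \A_{m}.
\end{equation}

\begin{prop} \label{prop_inclusion}
For every $m$ we have $S_{m} \subseteq I_{m} \otimes \OO_{K'}$, and $\A_{m}$ is a local ring.
\end{prop}
\begin{proof}
Each dual $S_{m}^{*}$ is free over the local ring $\HH_{m}$, and is generated by any functional whose value at $1$ is a unit. Hence $S^{*}=\varprojlim S_{m}^{*}$ is free over $R$, on a generator $b$ with $b(1)=1$. By compactness there is a compatible system $a$ of generators of the $I_{m}^{*}$. So $I^{*}=\varprojlim I_{m}^{*} \otimes \OO_{K'}$ is free on $a$ over $\A=\varprojlim \A_{m} \otimes \OO_{K'}$. The value $a(1)$ is a unit, since $I_{m} \cap K=\OO_{K}$.

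By Proposition \ref{prop_commensurable} we have $I^{*}[1/p]=S^{*}[1/p]$, and $p^{c}R \subseteq \A \subseteq p^{-c}R$ for some $c$. By \eqref{eqn_R}, $R$ is a normal noetherian domain in which $\pi'$ is prime. So $\A \subseteq R$. Hence $\A_{m} \subseteq \HH_{m}$, and $\A_{m}$ is local. Also $a=rb$, where $r$ is a unit of $R[1/p]$, that is, a power of $\pi'$ times a unit of $R$. Evaluating at $1$ shows that $r \in R^{\times}$. Therefore $I^{*}=\A a \subseteq Rb=S^{*}$, and the inclusion follows on restricting to level $m$ and dualizing.
\end{proof}

\begin{prop} \label{prop_tame}
We have $v(\D_{K'/K}) \leq 1$. In particular, if $p$ is odd then $K'/K$ is tame.
\end{prop}
\begin{proof}
Let $\gamma$ generate $\D_{K'/K}^{-1}$. By Proposition \ref{prop_inclusion}, $\sum_{\sigma} \sigma(\gamma\omega_{n}^{j})$ lies in $I_{n}$ for all $j$ and $n$, so it has valuation greater than $-1$. By \eqref{eqn_small} with $u_{\sigma}=\sigma(\gamma)/\gamma$, these valuations tend to $v(\gamma)$ for a suitable $j$. So $v(\D_{K'/K}) \leq 1$. If $K'/K$ is wild, then Hilbert's formula for the different gives $v(\D_{K'/K}) \geq 1+(p-2)/[K':K]$, and so $p=2$.
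\end{proof}

\begin{prop} \label{prop_uniformizer}
If $K'/K$ is tame, then $\alpha$ is a uniformizer of $K'$.
\end{prop}
\begin{proof}
Put $d=[K':K]$ and $q=p^{h}$. Each $L'_{n}=L_{n} \otimes K'$ is a field, totally ramified of degree $q^{n}$ over $K'$. Write $\OO'_{n}$ for its valuation ring, $\OO'=\bigcup \OO'_{n}$ and $S=\bigcup S_{n}$. Let $\kappa_{n}=n v(p)-v(\D_{L'_{n}/K'})$. For $m \leq n$ the order $\OO'_{m}[\omega_{n}]$ has different $p^{n-m}$ over $\OO'_{m}$, so its conductor in $\OO'_{n}$ has valuation $\kappa_{n}-\kappa_{m}$ \cite[III, \S 6]{Serre}. Hence $\kappa_{n}$ is nondecreasing, and by Proposition \ref{prop_different} it has a finite limit $\kappa$.

\emph{Step 1: $\delta<1$.} By transitivity of the different, the number
\[ \rho_{n}=v(\D_{L_{n}/K})-n v(p)=(1-1/d)(1-q^{-n})-\kappa_{n} \]
tends to a limit $\rho$, and $\rho-\rho_{n}<q^{-n}$. If $\rho \notin \Z$, then $\delta$ is the fractional part of $\rho$. If $\rho \in \Z$, then $\rho_{n} \geq \rho$ because $\rho_{n} \in q^{-n}\Z$, and so $\delta=0$. We may therefore fix $m$ so large that $\varepsilon=\kappa-\kappa_{m}+q^{-m}$ satisfies $\delta+\varepsilon<1$.

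For $k \leq n$, let $\HH_{k,n} \subseteq \HH_{n}$ be the Hopf order belonging to the subgroup $\F[p^{n-k}]$ of $\F[p^{n}]$. It is $\Delta$-stable, it acts $L'_{k}$-linearly on $L'_{n}$, and it makes $\OO'_{k}[\omega_{n}]$ a Hopf-Galois extension of $\OO'_{k}$. Put $R_{k}=\varprojlim_{n} \HH_{k,n} \subseteq R$. Like $R$, this is a power series ring over $\OO_{K'}$, and $R_{k} \cap \pi'R=\pi'R_{k}$.

\emph{Step 2: $R_{m}^{\Delta}$ preserves $\OO_{L}$.} Let $n \geq m$. A nonzero $y \in L'_{n}$ can be scaled by an element of $L'_{m}$ so that $\kappa_{n}-\kappa_{m} \leq v(y) \leq \varepsilon$, and it then lies in $\OO'_{m}[\omega_{n}]$. Therefore
\begin{equation} \label{eqn_slack}
v(\xi y) \geq v(y)-\varepsilon \quad \mbox{for all } \xi \in \HH_{m,n} \mbox{ and } y \in L'_{n}.
\end{equation}
Let $a : L_{n} \rightarrow K$ be the coefficient of $1$ in the basis of powers of a uniformizer of $L_{n}$. Then $a(1)=1$ and $v(a(y)) \geq v(y)$. So $a \in I_{n}^{*}$, and $a$ is a free generator of $I_{n}^{*}$ because $\A_{n}$ is local. For $\xi \in \HH_{m,n}^{\Delta}$ and $y \in I_{n}$, the element $a(\xi y) \in K$ has valuation at least $-\delta-\varepsilon>-1$, so it is integral. Thus $a \circ \xi \in I_{n}^{*}$, which means that $\xi \in \A_{n}$. Since $\HH_{m,n}^{\Delta}$ is stable under the antipode, it preserves $\OO_{L_{n}}$ by \eqref{eqn_I}.

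\emph{Step 3: $R_{m}$ preserves $\OO'$.} The group $\Delta$ is cyclic of order $d$ prime to $p$, and $\mu_{d} \subset K$. So every $\OO_{K}[\Delta]$-module is the sum of its eigenspaces. We call the character of an eigenvector its \emph{weight}. Let $Q$ be the $\Delta$-stable module spanned by the elements $\xi y$ with $\xi \in R_{m}$ and $y \in \OO'$.

We show first that $Q^{\Delta} \subseteq \OO_{L}$. It is enough to treat $\xi y$, where $\xi \in R_{m}$ and $y \in \OO'_{n}$ are eigenvectors of inverse weights and $n \geq m$. By Proposition \ref{prop_descent_data}, $\Delta$ acts faithfully on the domain $R_{n}/\pi'R_{n}$, so every weight occurs in this ring. Choose an eigenvector $\xi' \in R_{n} \setminus \pi'R_{n}$ with the same weight as $y$. The dual of $S/\pi'S$ is free over the domain $R/\pi'R$, so $\xi'$ is injective on this dual. Hence $\xi'$ is surjective on $S/\pi'S$, and so on $S/pS$. Choose an eigenvector $z \in S$, of weight inverse to that of $y$, with $\xi'z \equiv 1 \pmod{pS}$. Then $\xi\xi' \in R_{m}^{\Delta}$ and $yz \in \OO_{L}$. By Step 2, and since $\xi'$ is $L'_{n}$-linear,
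\[ \xi(y \cdot \xi'z)=\xi\xi'(yz) \in \OO_{L}. \]
By \eqref{eqn_slack} the left hand side differs from $\xi y$ by an integral element. So $\xi y \in \OO_{L}$.

Next, $Q$ is an $S$-module. Indeed, $\HH_{m,n}$ is a Hopf order preserving $S_{n}$, and for $s \in S_{n}$ we have, in Sweedler's notation,
\[ s \cdot \xi y=\sum_{(\xi)} \xi_{(1)} \big( y \cdot \bar{\xi_{(2)}}s \big). \]
By \eqref{eqn_small}, $S$ contains eigenvectors of any given weight and of arbitrarily small valuation. Multiplying an eigenvector of $Q$ by such elements of the inverse weight gives elements of $Q^{\Delta} \subseteq \OO_{L}$. So every eigenvector of $Q$ is integral, and $Q=\OO'$.

\emph{Step 4.} By Step 3, $\OO'_{m+1}$ is stable under $\OO'_{m}[\omega_{m+1}] \cdot \HH_{m,m+1}$. By the Hopf-Galois property, this is the full ring of $\OO'_{m}$-endomorphisms of $\OO'_{m}[\omega_{m+1}]$. So the order $\OO'_{m+1}$ is a scalar multiple of the order $\OO'_{m}[\omega_{m+1}]$, and the two are equal. Since $v(\omega_{m+1})>0$, it follows that $\omega_{m+1}$ is a uniformizer of $L'_{m+1}$. Its norm to $K'$ is a unit times $\alpha$, so $\alpha$ is a uniformizer of $K'$.
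\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_free}]
Propositions \ref{prop_tame} and \ref{prop_uniformizer} show that (a) implies (d). Applying this to the tower $LK'/K'$ shows that (c) implies (d). By Proposition \ref{prop_sufficient}, (d) implies (b) and (c), and clearly (b) implies (a).
\end{proof}

The hypothesis that $p$ is odd was used only in Proposition \ref{prop_tame}. For $p=2$ that proposition leaves one further possibility, namely that $K'/K$ is quadratic with ramification number $1$. We do not know whether (a) can hold in this case.

The tame base change in Theorem \ref{thm_free} cannot be dispensed with:

\begin{example}
Let $p \equiv 5 \pmod 6$ and $K=\Q_{p}$. On the elliptic curve $y^{2}=x^{3}+p$, take the point $P_{0}=(1,\sqrt{1+p})$ and points $P_{n}$ with $pP_{n+1}=P_{n}$. Put $L_{n}=\Q_{p}(P_{n})$. Over $K'=\Q_{p}(p^{1/6})$ the curve becomes $y^{2}=x^{3}+1$, which has supersingular reduction, and $P_{0}$ becomes the point of the formal group with parameter $-p^{1/6}/\sqrt{1+p}$. This is a uniformizer of $K'$. So the $L_{n}$ form a tower of type $\Z_{p}^{2}$ satisfying (d), and every $\OO_{L_{n}}$ is free over its associated order. The tower is not Kummer over $\Q_{p}$ itself, since the curve has additive reduction and so $V$ is not crystalline.
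\end{example}

\section{Finite extensions of large degree} \label{section_finite}

A finite Hopf-Galois extension need not be a layer of any tower. Nevertheless, a compactness argument lets us apply Theorem \ref{thm_projective} to such extensions. If $M/K$ has a Hopf-Galois structure of type $N/N^{(n)}$ and $m \leq n$, then we call the fixed field of $N^{(m)}/N^{(n)}$, with its quotient structure, the $m$-th layer of $M$.

\begin{thm} \label{thm_finite}
Fix a $p$-adic field $K$, a torsion-free compact $p$-adic Lie group $N$ of dimension at least two, and an integer $m \geq 1$. There is an $n_{0} \geq m$ with the following property. Let $n \geq n_{0}$, and let $M/K$ be a totally ramified extension with a Hopf-Galois structure of type $N/N^{(n)}$ in which some fractional ideal is projective over its associated order. Then $N$ is abelian, the structure is nonclassical, and the $m$-th layer of $M$ is the $m$-th layer of a tower which is Kummer over a finite extension of $K$.
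\end{thm}
\begin{proof}
Suppose that there are counterexamples $M$ for infinitely many $n$. After choosing a base point and identifying the underlying group with $N/N^{(n)}$, each of them gives compatible homomorphisms $G_{K} \rightarrow \Hol(N/N^{(k)})$ for $k \leq n$. For each $k$ there are only finitely many such homomorphisms. So we may pass to a sequence of counterexamples along which, for each $k$, the homomorphism is eventually constant. The limiting homomorphisms define a tower $L/K$ of type $N$, and each $L_{k}$ is the $k$-th layer of all but finitely many terms of the sequence.

By Proposition \ref{prop_trace}, every $L_{k}$ has a projective fractional ideal. By Theorem \ref{thm_projective}, $N$ is abelian and $L/K$ is Kummer over a finite extension of $K$. Since $V$ has a nonzero Hodge-Tate weight, $G_{K}$ acts nontrivially on $N/N^{(k)}$ for some $k \geq m$. So any term of the sequence whose $k$-th layer is $L_{k}$ satisfies all three conclusions, a contradiction.
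\end{proof}

\end{document}
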